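# A short proof of the Conversano–Pillay theorem on $G^{00}/G^{000}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversano and Pillay proved that, for a group $G$ definable in a saturated o-minimal expansion of a real closed field, $G^{00}/G^{000}$ is naturally a torus modulo a dense finitely generated subgroup. We give a short proof that needs no structure theory of definably compact groups or of central extensions. Finite generation comes from the product rule for the logarithmic derivative, without covering theory.

## 1. Introduction

Let $K$ be a saturated o-minimal expansion of a real closed field, and fix a copy of $\mathbb R$ in $K$. For a definable group $G$, write $G^0$ for its definably connected component. Write $G^{00}$ and $G^{000}$ for the smallest subgroups of bounded index that are, respectively, type-definable and invariant over a small set.

**Theorem.** *Let $G$ be a definable group, and let $R$ be the largest solvable normal subgroup of $G^0$, which is definable. Let $A$ be the identity component of the compact Lie group $(G^{00}\cap R)/R^{00}$.*

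*(a) The group $A$ is commutative, and the homomorphism*
$$A\longrightarrow G^{00}/G^{000},\qquad rR^{00}\longmapsto rG^{000}$$
*is well defined and surjective. Its kernel $\Lambda$ is finitely generated and dense in $A$.*

*(b) The group $G^0/R$ is the group of $K$-points of a connected centreless semisimple Lie group $S(\mathbb R)$, and $\Lambda$ is isomorphic to a quotient of $\pi_1(S(\mathbb R))$.*

Part (a) is the main theorem of [CP2]. Its statement here involves no choices, which makes the word "naturally" precise. Part (b) is the supplement on fundamental groups in [CP2, §5]. We prove it last, and (a) does not depend on it.

### Previous proofs

The first examples with $G^{00}\ne G^{000}$ are in [CP1]. The proof in [CP2] has three stages.

1. It splits $G$ into torsion-free, definably compact and noncompact semisimple pieces. Using the structure and generic types of definably compact groups, and the abstract simplicity of noncompact definably simple groups, it reduces to a central extension of a semisimple group.
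2. It computes both components of that extension, using the finiteness theorem for commutators of Hrushovski, Peterzil and Pillay [HPP, Corollary 5.3].
3. It replaces the extension by a semialgebraic one, using the interpretability theorem [HPP, Theorem 6.1], and obtains finite generation from a universal cover.

The later Levi decomposition [CP3] gives another route to finite generation. That route uses [HPP, Corollary 5.3], the theory of linear definable groups, and o-minimal universal covers. I know of no simpler earlier proof.

### What is new

The contribution is the proof, which quotes none of the results just listed. It makes three simplifications.

- We take a minimal definable subgroup $D$ whose Lie algebra contains a Levi subalgebra. Minimality makes the logarithmic derivative a homomorphism modulo that subalgebra. The required finiteness follows at once, for arbitrary $G$.
- We write down a finite generating set for $[D,D]\cap R$. This replaces both the interpretability theorem and covering theory.
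- We only bound $G^{000}$ from above, and we treat all of $R$ at once by amenability. No finer decomposition of $G$ is needed.

Some ideas are retained from earlier work. The finiteness statement in Lemma 2, its approach through the Lie algebra, and the lifted commutator maps of §6 come from the treatment of central extensions in [HPP]. The group $[D,D]$ is a Levi subgroup in the sense of [CP3]. The two steps of §5 adapt arguments from [GK, §2] and [CP2, Theorem 3.1].

## 2. Background and setup

We use cell decomposition, definable choice, Tarski transfer, classical Lie theory [Kn], and the following general facts.

**(F1)** [Gi] The subgroups $H^{000}\le H^{00}$ of a definable group $H$ exist, are normal, and depend only on $H^0$. If $H$ is defined over a small model $M$ and $a,b\in H$ have the same type over $M$, written $a\equiv_M b$, then $ab^{-1}\in H^{000}$.

**(F2)** [BOPP] The quotient $H/H^{00}$ is a compact Lie group, where a subset is closed when its preimage is type-definable.

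**(F3)** [HP, §5] In any NIP theory, if the definable subsets of $H$ carry a left-invariant finitely additive probability measure, then $H^{00}=H^{000}$. This applies to every solvable $H$, because solvable groups are amenable.

**(F4)** [PPS, §2] A definable group is a definable $C^2$ group with a Lie algebra over $K$ of the same dimension. The Lie algebras of kernels, images and stabilizers of subspaces are given by the usual formulas, and $d\operatorname{Ad}=\operatorname{ad}$. If $H$ is definably connected, then $\ker\operatorname{Ad}=Z(H)$. If moreover $H$ has no infinite definable abelian normal subgroup, then its Lie algebra is semisimple.

**Notation.** For a subset $X$ of a group, $X^j$ is the set of products of $j$ elements of $X$, and $X^{\times j}$ is the Cartesian power. We write $C_j(H)$ for the set of products of $j$ commutators $[x,y]=xyx^{-1}y^{-1}$ in $H$. For $H$ defined over a small model $M$, put
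$$P_M(H)=\{h\,ab^{-1}h^{-1} : h,a,b\in H,\ a\equiv_M b\}.$$
This set is type-definable, and it lies in $H^{000}$ by (F1).

**Setup.** By (F1), assume from now on that $G=G^0$. Let $R_0$ be a solvable normal definable subgroup of largest dimension. By (F4), the Lie algebra $\mathfrak h$ of $G/R_0$ is semisimple. There are only finitely many real semisimple Lie algebras of each dimension. By transfer, $\mathfrak h$ therefore has a basis with real structure constants.

In this basis, $S=\operatorname{Aut}(\mathfrak h)^0$ is a semialgebraic matrix group defined over $\mathbb R$, and $S(\mathbb R)$ is a connected centreless semisimple Lie group. All derivations of $\mathfrak h$ are inner, so the adjoint action gives a definable surjective homomorphism
$$\pi:G\longrightarrow S.$$
Its kernel is the preimage of $Z(G/R_0)$, hence solvable. Since $S$ has no nontrivial solvable normal subgroup, $\ker\pi=R$.

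## 3. The semisimple quotient

**Lemma 1.** *(i) $S=C_n(S)$ for some $n$.*

*(ii) If $M\supseteq\mathbb R$ is a small model, then $S^{00}\subseteq P_M(S)^k$ for some $k$.*

*Proof.* The group $S$ is the direct product of its simple factors, so assume that its Lie algebra is simple.

If $S(\mathbb R)$ is compact, let $T(\mathbb R)$ be a maximal torus. Otherwise take a Cartan decomposition $S(\mathbb R)=U\,T(\mathbb R)\,U$, with $U$ compact and $T(\mathbb R)=\exp\mathfrak a\ne1$ [Kn, Theorem 7.39]. The group $T$ of $K$-points is semialgebraically isomorphic over $\mathbb R$ to $\mathrm{SO}_2(K)^{\times r}$ in the first case, and to $(K^{>0})^{\times r}$ in the second.

Let $B$ be the union of the conjugates of $T$. We claim that
$$T\subseteq C_r(S)\qquad\text{and}\qquad S=B^m\ \text{ for some } m, \tag{1}$$
with $m=1$ in the compact case. By transfer, it suffices to check this over $\mathbb R$.

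The Lie algebra of $T$ has a basis of coroots, each of which is negated by a Weyl reflection. So $T$ is a product of $r$ one-parameter groups, each inverted by conjugation by some $w\in S$. Such a group consists of commutators, since $h^2=[h,w]$.

In the compact case, $S=B$ is the maximal torus theorem. In the noncompact case, the conjugates of $\mathfrak a$ span a nonzero ideal, so they contain a basis $X_1,\dots,X_d$ of the Lie algebra. Thus $B^d$ contains the identity neighbourhood $\exp(\mathbb RX_1)\cdots\exp(\mathbb RX_d)$. By connectedness, some power of $B$ contains the compact set $U$, and hence some power contains $UTU$. This proves (1), and (i) follows.

For (ii), work over $K$. Let $I$ be the group of infinitesimal rotations in the compact case, and $K^{>0}$ otherwise. Identifying a rotation with its sine, we view $I$ as an ordered group on a convex subset of $K$. By saturation, choose $a\in I$ above all of $I\cap M$. For $g\ge1$ in $I$, no point of $M$ lies in $[a,ga]$, so $ga\equiv_M a$ by o-minimality. Now $g=(ga)a^{-1}$ and $g^{-1}=a(ga)^{-1}$. Hence the subgroup $I^{\times r}$ of $T$ and all its conjugates lie in $P_M(S)^r$.

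In the noncompact case, (1) now gives $S=P_M(S)^{rm}$. In the compact case, the kernel $\mu$ of the standard part map $S\to S(\mathbb R)$ is normal, type-definable and of bounded index. By (1), each of its elements is conjugate into $\mu\cap T=I^{\times r}$. So $S^{00}\subseteq\mu\subseteq P_M(S)^r$. ∎

## 4. Finite generation

By Levi's theorem, $\operatorname{Lie}(G)$ has a subalgebra $\mathfrak s$ that $d\pi$ maps isomorphically onto $\operatorname{Lie}(S)$. Choose a definably connected definable subgroup $D\le G$ of least dimension whose Lie algebra $\mathfrak d$ contains $\mathfrak s$. Then $\pi(D)=S$. Put $L=[D,D]$, which need not be definable.

**Lemma 2.** *(i) Each set $C_j(D)\cap R$ is finite, and $D\cap R$ is central in $D$.*

*(ii) $G=RL$, and $L\cap R$ is a finitely generated abelian group.*

*Proof.* (i) The stabilizer of $\mathfrak s$ in $D$ has Lie algebra $\{x\in\mathfrak d:[x,\mathfrak s]\subseteq\mathfrak s\}$, which contains $\mathfrak s$. By minimality the stabilizer is $D$, so $\mathfrak s$ is an ideal of $\mathfrak d$.

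The kernel of the action of $D$ on $\mathfrak d/\mathfrak s$ has Lie algebra $\{x\in\mathfrak d:[x,\mathfrak d]\subseteq\mathfrak s\}$, which again contains $\mathfrak s$. By minimality, $D$ acts trivially on $\mathfrak d/\mathfrak s$.

For a definable $C^1$ curve $a(t)$ in $D$, let $\delta a=a^{-1}a'$ be its velocity, left-translated to $\mathfrak d$. The product rule gives
$$\delta(ab)=\operatorname{Ad}(b^{-1})\,\delta a+\delta b\equiv\delta a+\delta b\pmod{\mathfrak s}.$$
So $\delta$, taken modulo $\mathfrak s$, is a homomorphism from the group of such curves on a given interval to an abelian group. It therefore vanishes on products of commutators.

Suppose that $C_j(D)\cap R$ is infinite. Then it contains an injective definable curve $z(t)$. By definable choice,
$$z=[a_1,b_1]\cdots[a_j,b_j]$$
for definable curves $a_i,b_i$ in $D$. After shrinking the interval, all these curves are $C^1$. Thus $\delta z$ takes values in $\mathfrak s$. But $\pi\circ z=1$, so $d\pi(\delta z)=0$. As $d\pi$ is injective on $\mathfrak s$, we get $\delta z=0$. Hence $z$ is constant, a contradiction.

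If $r\in D\cap R$, then all $[d,r]$ with $d\in D$ lie in the finite set $C_1(D)\cap R$. The centralizer of $r$ in $D$ therefore has finite index, and so equals $D$.

(ii) Let $C=C_n(D)$, with $n$ as in Lemma 1. Then $1\in C=C^{-1}$ and $\pi(C)=S$. In particular, $G=RL$. By (i), the set $F=C^3\cap R$ is finite and central in $D$.

Given $x,y\in C$, choose $z\in C$ with $\pi(z)=\pi(xy)$. Then $xyz^{-1}\in F$. So $C^2\subseteq FC$, and inductively $C^{j+1}\subseteq F^jC$. Therefore $L=\langle F\rangle C$, and
$$L\cap R=\langle F\rangle\,(C\cap R)=\langle F\rangle. \qquad ∎$$

## 5. Proof of part (a)

Fix a small model $M\supseteq\mathbb R$ over which $G$, $\pi$ and $D$ are defined. By (F3), $R^{00}=R^{000}\subseteq G^{000}$. Put
$$N=(G^{000}\cap R)/R^{00}.$$
Let $\overline N=E/R^{00}$ be the closure of $N$ in the compact Lie group $R/R^{00}$. Thus $E$ is a type-definable subgroup of $R$.

**Step 1: $N$ is finitely generated and abelian.** The subgroup $R^{00}$ is preserved by all definable automorphisms of $R$, so it is normal in $G$. Thus $R^{00}L$ is an $M$-invariant subgroup of $G$. It has bounded index because $G=RL$, so it contains $G^{000}$. Intersecting with $R$ gives
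$$N\le R^{00}(L\cap R)/R^{00}. \tag{2}$$
Now apply Lemma 2(ii).

**Step 2: $G^{00}=E\,G^{000}$.** The group $(G^{00}\cap R)/R^{00}$ is closed and contains $N$, so $E\,G^{000}\subseteq G^{00}$.

For the converse, let $Y=P_M(G)^k$, with $k$ as in Lemma 1. This is a type-definable subset of $G^{000}$. An $M$-definable section of $\pi$ preserves $\equiv_M$, so $P_M(S)\subseteq\pi(P_M(G))$. Also, $\pi^{-1}(S^{00})$ is type-definable of bounded index, so it contains $G^{000}$. Therefore
$$\pi(G^{000})\subseteq S^{00}\subseteq\pi(Y).$$
It follows that $G^{000}=(G^{000}\cap R)\,Y$, and so $E\,G^{000}=EY$. This subgroup is thus type-definable. It has bounded index, so it contains $G^{00}$.

**Conclusion.** Step 2 gives $G^{00}\cap R=E\,(G^{000}\cap R)=E$. So $A$ is the identity component of $\overline N$, and it is commutative by Step 1. Step 2 also shows that inclusion induces a surjection $\overline N\to G^{00}/G^{000}$ with kernel $N$.

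Since $\overline N$ is a Lie group, $A$ is open in it. Since $N$ is dense, it follows that $\overline N=AN$ and that $A\cap N$ is dense in $A$. Thus $A$ maps onto $G^{00}/G^{000}$ with dense kernel $\Lambda=A\cap N$. This kernel is finitely generated by Step 1. ∎

## 6. Proof of part (b)

Every subgroup of a finitely generated abelian group is isomorphic to a quotient of that group. By (2), it is therefore enough to show that $L\cap R$ is a quotient of $\pi_1(S(\mathbb R))$.

Let $u:\widetilde S\to S(\mathbb R)$ be the ordinary universal cover. We use Schreier's monodromy theorem [Ch, Chapter II, §VII]: a local homomorphism from a simply connected Lie group to an abstract group agrees near the identity with a homomorphism.

Let $w_j:S^{\times2j}\to S$ be the product of $j$ commutators. As $D\cap R$ is central in $D$, evaluating the same word on arbitrary lifts to $D$ gives a well-defined definable surjection
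$$\hat w_j:S^{\times 2j}\to C_j(D),\qquad \pi\hat w_j=w_j.$$
This map is continuous, because $\pi|_D$ is a submersion and hence open.

Choose a semialgebraic section $s$ of $w_n$, defined over $\mathbb R$. It is continuous on a nonempty open set defined over $\mathbb R$. Take a real point $x_0$ of that set, and put
$$\sigma(x)=\hat w_n(s(x_0))^{-1}\,\hat w_n(s(x_0x)).$$
Then $\sigma:S\to C_{2n}(D)$ is a section of $\pi$ with $\sigma(1)=1$. It is continuous on $V^2$ for some definably connected open neighbourhood $V$ of $1$ that is semialgebraic over $\mathbb R$.

On $V\times V$, the continuous definable map $\sigma(x)\sigma(y)\sigma(xy)^{-1}$ takes values in the finite set $C_{6n}(D)\cap R$. It is therefore identically $1$. By monodromy, $\sigma u$ agrees near $1$ with a homomorphism $f:\widetilde S\to L$. We have $\pi f=u$ near $1$, hence everywhere. In particular, $f(\ker u)\subseteq L\cap R$.

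Conversely, let $z\in L\cap R$. Write $z=\hat w_j(\bar x)$ with $\bar x\in w_j^{-1}(1)$. By Lemma 2(i), $\hat w_j$ is constant on each definably connected component of $w_j^{-1}(1)$. These components are semialgebraic over $\mathbb R$, so we may take $\bar x$ real.

Lift the entries of $\bar x$ to $\widetilde S$, and let $\tilde z\in\ker u$ be the corresponding product of commutators. The images of these lifts under $f$ are lifts of the entries of $\bar x$ to $D$, so $f(\tilde z)=z$. Hence $L\cap R=f(\ker u)$, and $\ker u\cong\pi_1(S(\mathbb R))$. ∎

**Remark.** In [CP2, Remark 5.5] the semisimple Lie group is a finite cover $D_2(\mathbb R)$ of the product of the noncompact simple factors of $S(\mathbb R)$. That form follows too. Compact semisimple groups have finite fundamental group, so $\pi_1(D_2(\mathbb R))$ and $\pi_1(S(\mathbb R))$ have the same rank. Dividing $A$ and $\Lambda$ by the finite torsion subgroup of $\Lambda$ leaves $A/\Lambda$ unchanged. It makes $\Lambda$ free abelian of at most that rank, and hence a quotient of $\pi_1(D_2(\mathbb R))$.

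## References

[BOPP] A. Berarducci, M. Otero, Y. Peterzil, A. Pillay, *A descending chain condition for groups definable in o-minimal structures*, Ann. Pure Appl. Logic 134 (2005), 303–313.

[Ch] C. Chevalley, *Theory of Lie Groups I*, Princeton University Press, 1946.

[CP1] A. Conversano, A. Pillay, *Connected components of definable groups and o-minimality I*, Adv. Math. 231 (2012), 605–623.

[CP2] A. Conversano, A. Pillay, *Connected components of definable groups, and o-minimality II*, arXiv:1106.3442. Numbering refers to the June 2011 version.

[CP3] A. Conversano, A. Pillay, *On Levi subgroups and the Levi decomposition for groups definable in o-minimal structures*, Fund. Math. 222 (2013), 49–62.

[Gi] J. Gismatullin, *Model theoretic connected components of groups*, Israel J. Math. 184 (2011), 251–274.

[GK] J. Gismatullin, K. Krupiński, *On model-theoretic connected components in some group extensions*, J. Math. Log. 15 (2015); arXiv:1201.5221.

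[HP] E. Hrushovski, A. Pillay, *On NIP and invariant measures*, J. Eur. Math. Soc. 13 (2011), 1005–1061.

[HPP] E. Hrushovski, Y. Peterzil, A. Pillay, *On central extensions and definably compact groups in o-minimal structures*, J. Algebra 327 (2011), 71–106.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[PPS] Y. Peterzil, A. Pillay, S. Starchenko, *Definably simple groups in o-minimal structures*, Trans. Amer. Math. Soc. 352 (2000), 4397–4419.
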